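\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[margin=1in]{geometry}
\titlelabel{\thetitle.\quad}

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\ind}{\mathsf{Ind}}
\newcommand{\errf}{\mathsf{Error}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{fact}[defin]{Fact}
\newtheorem{remark}[defin]{Remark}

\begin{document}

\title{A Short Proof of the Incentivization Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An expert who is paid by a proper scoring rule, and who can buy flips of a coin at cost $c$ each, must decide how well to learn the coin's bias before reporting it. Neyman, Noarov and Weinberg proved that as $c \to 0$, the $\ell^{th}$ moment of this expert's error is asymptotic to $c^{\ell/4}$ times an explicit constant times an integral, which they call the \emph{incentivization index} of the rule.

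We give a short, self-contained proof. The idea is to condition on what the expert has seen, rather than on the bias. The error is then a central moment of a Beta distribution, and the expert's decision to stop bounds this moment by a constant times $c^{\ell/4}$ on every sample path. It therefore suffices to find a pathwise limit and apply bounded convergence, and no estimate of the number of flips needs to be uniform in the bias.

The proof also needs less. Of the three regularity conditions in the original theorem, the two on third derivatives are dropped and the remaining one is weakened.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{scoring rule} for a binary event is a function $f : (0,1) \to \RR$. An expert who announces probability $x$ is paid $f(x)$ if the event occurs and $f(1-x)$ otherwise. The rule is \emph{proper} if honesty uniquely maximizes the expert's expected pay~\cite{Sav71}. Properness settles what the expert will say, but it leaves open how much the expert will bother to learn first.

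Neyman, Noarov and Weinberg~\cite{NNW21} study this second question in the following model. The event is that a coin lands heads, and the bias $p$ of the coin is uniform on $(0,1)$. Before reporting, the expert may observe flips of the coin at cost $c$ each, and chooses adaptively when to stop. Their main theorem gives the exact asymptotics of the resulting error as $c \to 0$. Writing $R(x)$ for the expected pay of an honest expert with belief $x$, the $\ell^{th}$ moment of the error is governed by the \emph{incentivization index} $\int_0^1 (x(1-x)/R''(x))^{\ell/4}\,dx$.

The formula has a brief heuristic explanation. The $n^{th}$ flip is worth about $p(1-p)R''(p)/(2n^2)$, so the expert should stop when this falls to $c$, and the error should then be roughly normal with variance $p(1-p)/n$. The proof in~\cite{NNW21} is much longer than this explanation. It fixes $p$ and must then control a randomly stopped average, uniformly for $p$ very close to $0$ and $1$, for a stopping rule that has no closed form. We show that most of this work can be avoided.

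\subsection{Our Results}

We prove the theorem of~\cite{NNW21}, for all moments and for the exactly optimal expert, as Theorem~\ref{thm:main}. Two observations account for the savings.

First, we average over $p$ given the flips, rather than over the flips given $p$. The posterior is a Beta distribution however the expert chose to stop, so the random sample size needs no separate treatment. Moreover, an expert who stops has declined one more flip, and this alone forces the posterior variance to be $O(\sqrt c)$ on \emph{every} path. Biases near $0$ and $1$ thus need no special treatment either.

Second, since this bound lets us use bounded convergence, we need the number of flips only along a single typical path, and with no rate. We obtain it by comparing the optimal strategy with two deviations: flipping once more, and stopping one flip earlier.

As a result, the proof does without the coupling across biases, the Chernoff bounds, the Berry--Esseen theorem, the Burkholder--Davis--Gundy inequality, the differential inequality for $R''$ and the auxiliary myopic expert of~\cite{NNW21}. Beyond elementary facts about conditional expectation, it uses the strong law of large numbers, Doob's maximal inequality and the method of moments. It also replaces the assumption that $f$ is \emph{respectful} by the weaker condition $R''(x) \ge a\,x(1-x)$.

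\subsection{Related Work}\label{sec:related}

The closest work is~\cite{NNW21}, which also appears as Chapter~3 of~\cite{Ney24}; we know of no other proof of the theorem. The model, the statement and the heuristic above are theirs. We also keep two of their ideas: the Taylor expansion of the value of one flip (their Claim~3.5), and bounding the gain on an unlikely event by the pay of an expert who knows $p$ (from the proof of their Lemma~3.11). Everything we use is proved again here. Other models of scoring rules as incentives to acquire information are studied in~\cite{Osb89,HLSW20,CY21}.

The expert's problem is an instance of Bayesian sequential estimation. Analyzing such problems path by path as $c \to 0$ goes back to Bickel and Yahav~\cite{BY67,BY68}, and Cabilio~\cite{Cab77} treats Bernoulli trials with a uniform prior under a particular loss. We borrow the pathwise viewpoint, but none of the results. Those papers focus on the risk that the statistician is minimizing, whereas here the exact optimizer of one loss is evaluated under another.

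Two smaller ingredients are also known. The recurrence for central moments in the proof of Lemma~\ref{lem:moments} appears in Skorski~\cite[Theorem~3]{Sko21}, and we derive it from the Stein identity for the Beta distribution (see~\cite{Dob15}). Measuring the value of continuing by expected gain per expected step, as in Lemma~\ref{lem:continue}, is the idea behind the Gittins index~\cite{Git79}.

\subsection{Summary and Roadmap}

\begin{itemize}
\item Section~\ref{sec:prelim} sets up the model and records two elementary properties of $R$.
\item Section~\ref{sec:index} states the theorem and deduces it from three lemmas.
\item Section~\ref{sec:conclusion} notes where each assumption was used.
\item Appendices~\ref{app:prelim} and~\ref{app:index} contain the remaining proofs in full.
\end{itemize}

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Scoring Rules and Expected Rewards}

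\begin{defin}
A scoring rule $f:(0,1) \to \RR$ is \emph{proper} if, for each $x \in (0,1)$, the function $y \mapsto x f(y) + (1-x) f(1-y)$ is uniquely maximized at $y = x$. Its \emph{reward function} is $R(x) := x f(x) + (1-x) f(1-x)$.
\end{defin}

\begin{fact}\label{fact:basic}
If $f$ is proper and continuously differentiable, then $R$ is convex, twice continuously differentiable, symmetric about $1/2$, and nonincreasing on $(0,1/2]$.
\end{fact}

In particular, $R$ is smallest at $1/2$. Adding a constant to $f$ changes neither $R''$ nor the expert's behavior, so \emph{we assume throughout that $R \ge 0$}.

\subsection{The Expert's Beliefs and Strategies}\label{sec:expert}

Let $p$ be uniform on $(0,1)$. Given $p$, the flips are independent and land heads with probability $p$. Let $H_n$ be the number of heads among the first $n$ flips. Let $\FF_n$ be generated by these $n$ flips and by an independent random seed, which allows the expert to randomize. We write $\EE_n$ and $\Pr_n$ for conditioning on $\FF_n$.

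By Bayes' rule, the law of $p$ given $\FF_n$ is $\mathrm{Beta}(H_n+1,\,n-H_n+1)$. Its mean and variance are
\[
q_n := \frac{H_n+1}{n+2}, \qquad v_n := \frac{q_n(1-q_n)}{n+3}.
\]
The belief $q_n = \EE_n[p]$ is a martingale, and $q_n \to p$ almost surely by the strong law of large numbers. Both $q_n$ and $1-q_n$ are at least $\frac{1}{n+2}$, and one of them is at least $\frac12$, so
\begin{equation}\label{eq:v}
\frac{1}{2(n+3)^2} \le v_n \le \frac{1}{n+3}.
\end{equation}

\begin{defin}
A \emph{strategy} is a stopping time $\tau$ for $(\FF_n)$ with $\EE[\tau] < \infty$. Its \emph{payoff} at cost $c>0$ is $\EE[R(q_\tau)] - c\,\EE[\tau]$. A \emph{globally-adaptive expert} follows a strategy $\tau$ of maximum payoff and reports $q_\tau$. We set $\errf^\ell_c(f) := \EE|p - q_\tau|^\ell$.
\end{defin}

As in~\cite{NNW21}, this definition presupposes that the expert's problem has a solution: for all small $c$, the maximum payoff is finite and attained.\footnote{By Jensen's inequality, finiteness is automatic when $\int_0^1 R < \infty$. The proof in~\cite{NNW21} assumes this integrability (see their Lemma~3.11), and ours does not. Finiteness itself cannot be dropped. If a strategy had infinite payoff, then following it with probability $1/2$, and otherwise never flipping, would also maximize the payoff, with an error bounded away from zero.} If there are several maximizers, any one of them may be used.

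\subsection{First Consequences of the Model}

A \emph{state} is a pair $(n,q)$ in which $q$ is a possible value of $q_n$. From this state, the next flip moves the belief to $q^+ := q + \frac{1-q}{n+3}$ with probability $q$, and otherwise to $q^- := q - \frac{q}{n+3}$. The value of that flip is
\[
\Delta(n,q) := q R(q^+) + (1-q) R(q^-) - R(q).
\]
We abbreviate $\Delta_n := \Delta(n,q_n) = \EE_n[R(q_{n+1})] - R(q_n)$.

\begin{lemma}\label{lem:oneflip}
For each state $(n,q)$ there is $\xi \in [q^-,q^+]$ such that
$\displaystyle \Delta(n,q) = \frac{q(1-q)}{2(n+3)^2}\, R''(\xi)$.
\end{lemma}

Since $q_n \to p$ and $R''$ is continuous, it follows that almost surely
\begin{equation}\label{eq:V}
n^2 \Delta_n \longrightarrow V := \tfrac12\, p(1-p) R''(p).
\end{equation}

We do not assume that $R$ is bounded. However, it cannot blow up quickly at the endpoints, or else the expert could earn arbitrarily much by gambling on a long run of tails.

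\begin{lemma}\label{lem:growth}
If the maximum payoff is finite at some cost, then there is a constant $K$ such that $R(x) \le K\left(x^{-2} + (1-x)^{-2}\right)$ for all $x \in (0,1)$.
\end{lemma}

Fact~\ref{fact:basic} and both lemmas are proved in Appendix~\ref{app:prelim}.

\section{The Incentivization Index Theorem}\label{sec:index}

\begin{defin}[\cite{NNW21}]
The \emph{incentivization index} of $f$ for the $\ell^{th}$ moment is
\[
\ind^\ell(f) := \int_0^1 \left(\frac{x(1-x)}{R''(x)}\right)^{\ell/4} dx.
\]
\end{defin}

Let $\mu_\ell := 2^{\ell/2}\,\Gamma\!\left(\frac{\ell+1}{2}\right)/\sqrt{\pi}$ be the $\ell^{th}$ absolute moment of a standard normal variable, so that $\mu_1 = \sqrt{2/\pi}$.

\begin{theorem}\label{thm:main}
Let $f$ be a continuously differentiable proper scoring rule. Suppose that for some $a > 0$,
\begin{equation}\label{eq:curv}
R''(x) \ge a\,x(1-x) \qquad \text{for all } x \in (0,1).
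\end{equation}
Then for every real $\ell > 0$,
\[
\lim_{c \to 0} c^{-\ell/4}\,\errf^\ell_c(f) = \mu_\ell\, 2^{\ell/4}\, \ind^\ell(f).
\]
\end{theorem}

Theorem~3.3 of~\cite{NNW21} is the same statement for $\ell \ge 1$ and respectful $f$. Being respectful means that $R'' \ge a$ for some $a>0$, and that $R'''$ satisfies an integrability condition and a growth condition. The first requirement already implies~\eqref{eq:curv}, so Theorem~\ref{thm:main} contains their theorem.

\begin{remark}
The index-minimizing rule $g_{\ell,\opt}$ of~\cite{NNW21} has $R''(x) = \kappa_\ell\, x^{(\ell-8)/(\ell+4)}(1-x)^{\ell/(\ell+4)}$ on $(0,1/2]$, for a constant $\kappa_\ell > 0$. For $\ell > 8$ this rule is not respectful, and~\cite{NNW21} approximate it by rules that are. Both exponents are less than $1$, so~\eqref{eq:curv} holds and Theorem~\ref{thm:main} applies to $g_{\ell,\opt}$ itself.
\end{remark}

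\subsection{Proof Outline of Theorem~\ref{thm:main}}

For the rest of this section, $f$ is as in the theorem and $\tau$ is an optimal strategy at cost $c$.
\begin{itemize}
\item Step One expresses the expert's error in terms of the posterior variance $v_\tau$.
\item Step Two uses that the expert stopped at time $\tau$. This bounds $\tau$ from below, and bounds $v_\tau^2/c$ by a constant.
\item Step Three uses that the expert did not stop at time $\tau - 1$. This bounds $\tau$ from above.
\item Step Four concludes that $c\tau^2 \to V$ almost surely, and takes expectations.
\end{itemize}
The lemmas in the first three steps are proved in Appendix~\ref{app:index}.

\subsection{Step One: Moments of the Posterior}

\begin{lemma}\label{lem:moments}
For each $\ell > 0$ there is a constant $C_\ell$ such that $\EE_n|p-q_n|^\ell \le C_\ell\, v_n^{\ell/2}$ in every state. Moreover, $\EE_n|p-q_n|^\ell / v_n^{\ell/2} \to \mu_\ell$ almost surely as $n \to \infty$.
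\end{lemma}

This lemma concerns only Beta distributions, and involves neither $f$ nor $\tau$. Both parts can be read off from one recurrence, which in the limit is the recurrence for Gaussian moments.

\subsection{Step Two: When the Expert Stops}

\begin{lemma}\label{lem:stop}
Almost surely, $\frac{2a}{9}\, v_\tau^2 \le \Delta_\tau \le c$.
\end{lemma}

The right inequality says that one more flip was not worth its price. The left one is Lemma~\ref{lem:oneflip} combined with~\eqref{eq:curv}. Note that the resulting bound on $v_\tau$ holds however atypical the flips were, and however close $p$ is to an endpoint.

\subsection{Step Three: When the Expert Continues}

An optimal expert may continue even when $\Delta_n < c$, in the hope of reaching states where flips are worth more. The next lemma shows that this hope is negligible to first order.

\begin{lemma}\label{lem:continue}
There are random variables $G_1, G_2, \ldots \in [0,\infty]$, which do not depend on $c$ or $\tau$, such that almost surely:
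\begin{enumerate}[label=(\alph*)]
\item $c \le G_n$ for every $n$ with $1 \le n < \tau$;
\item $\limsup_{n \to \infty} n^2 G_n \le V$.
\end{enumerate}
\end{lemma}

The reason is that after time $n$, the belief is very likely to stay within $n^{-1/4}$ of $q_n$ forever. While it does, no flip is worth much more than $V/n^2$. If it escapes, we can afford to reveal $p$ to the expert for free, as this contributes only $o(n^{-2})$ in expectation.

\subsection{Step Four: From the Number of Flips to the Error}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c \to 0$ along an arbitrary sequence, with an optimal strategy $\tau = \tau_c$ for each cost, all run on the same flips. There are countably many costs, so almost surely the lemmas above hold for all of them at once.

By Lemma~\ref{lem:stop} we have $v_\tau \to 0$, so $\tau \to \infty$ by~\eqref{eq:v}. Once $\tau \ge 2$, Lemma~\ref{lem:stop} and Lemma~\ref{lem:continue}(a) give
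\[
\tau^2 \Delta_\tau \;\le\; c\tau^2 \;\le\; \tau^2 G_{\tau-1}.
\]
By~\eqref{eq:V} and Lemma~\ref{lem:continue}(b), it follows that $c\tau^2 \to V$ almost surely. Since $V > 0$ and $q_\tau \to p$,
\begin{equation}\label{eq:vlimit}
\frac{v_\tau^2}{c} = \frac{q_\tau^2(1-q_\tau)^2}{c(\tau+3)^2} \longrightarrow \frac{p^2(1-p)^2}{V} = \frac{2p(1-p)}{R''(p)}.
\end{equation}

Let $M_n := \EE_n|p-q_n|^\ell$. Since $\{\tau = n\} \in \FF_n$, summing over $n$ shows that $\errf^\ell_c(f) = \EE[M_\tau]$. Therefore
\[
c^{-\ell/4}\,\errf^\ell_c(f) = \EE\left[\frac{M_\tau}{v_\tau^{\ell/2}} \cdot \left(\frac{v_\tau^2}{c}\right)^{\ell/4}\right].
\]
By Lemma~\ref{lem:moments}, the first factor is at most $C_\ell$ and tends to $\mu_\ell$ almost surely. By Lemma~\ref{lem:stop}, the second factor is at most $(9/(2a))^{\ell/4}$, and~\eqref{eq:vlimit} gives its limit. By bounded convergence, the expectation tends to
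\[
\mu_\ell\, \EE\left[\left(\frac{2p(1-p)}{R''(p)}\right)^{\ell/4}\right] = \mu_\ell\, 2^{\ell/4}\,\ind^\ell(f). \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The incentivization index theorem follows from a pathwise limit for the number of flips and a deterministic bound on the posterior variance at stopping. Each assumption has a single role in the argument.
\begin{itemize}
\item Continuity of $R''$ identifies the limit $V$. No modulus of continuity is needed, which is why $R'''$ never appears.
\item Finiteness of the payoff makes it meaningful to compare strategies, and through Lemma~\ref{lem:growth} it limits what rare excursions of the belief can earn.
\item The curvature bound~\eqref{eq:curv} keeps the expert from stopping with a large posterior variance. Appendix~D of~\cite{NNW21} conjectures that the theorem survives when $R''$ is not bounded away from zero but is not too flat. Theorem~\ref{thm:main} confirms this when $R''$ vanishes at most linearly at the endpoints. We do not treat zeros of $R''$ in the interior.
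\end{itemize}

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Fact~\ref{fact:basic}]
By properness, $R$ is a maximum of affine functions, so it is convex. It is symmetric by definition, and hence nonincreasing on $(0,1/2]$. The first-order condition for properness is $xf'(x) = (1-x)f'(1-x)$. It gives $R'(x) = f(x) - f(1-x)$, which is continuously differentiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oneflip}]
Expand $R(q^+)$ and $R(q^-)$ around $q$ by Taylor's theorem. The linear terms cancel, leaving
\[
\Delta(n,q) = \frac{q(1-q)}{2(n+3)^2}\Big((1-q)R''(\xi^+) + qR''(\xi^-)\Big)
\]
for some $\xi^+, \xi^- \in [q^-,q^+]$. Now apply the intermediate value theorem to $R''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $W \in [0,\infty)$ be the maximum payoff at cost $c$. For an integer $m \ge 2$, consider flipping exactly $m-2$ times. With probability $\frac{1}{m-1}$ there are no heads, and the belief is then $1/m$. Since $R \ge 0$, we get $R(1/m)/m - cm \le W$, and so $R(1/m) \le (W+c)m^2$. Given $x \le 1/2$, take $m = \lceil 1/x \rceil \le 2/x$. Then $R(x) \le R(1/m) \le 4(W+c)x^{-2}$. The case $x > 1/2$ follows by symmetry.
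\end{proof}

\section{Omitted Proofs from Section~\ref{sec:index}}\label{app:index}

We use two textbook results.
\begin{itemize}
\item \emph{Method of moments}~\cite[Theorems~30.2 and~25.12]{Bil95}. If every integer moment of $Z_n$ converges to that of a standard normal $Z$, then $Z_n \to Z$ in distribution, and by uniform integrability $\EE|Z_n|^\ell \to \mu_\ell$ for every $\ell > 0$.
\item \emph{Doob's maximal inequality}~\cite[Section~35]{Bil95}. If $Y_k = \EE_k[Y]$, $r \ge 1$ and $\delta > 0$, then $\Pr[\sup_k |Y_k| > \delta] \le \delta^{-r}\,\EE|Y|^r$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Write $q = q_n$. The posterior density $w(x) \propto x^{H_n}(1-x)^{n-H_n}$ satisfies
\[
\big(x(1-x)w(x)\big)' = -(n+2)(x-q)\,w(x).
\]
Multiplying by $(x-q)^k$ and integrating by parts gives, for $k \ge 1$,
\[
(n+2)\,\EE_n\big[(p-q)^{k+1}\big] = k\,\EE_n\big[p(1-p)(p-q)^{k-1}\big].
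\]
Substitute $p(1-p) = (n+3)v_n + (1-2q)(p-q) - (p-q)^2$. The standardized moments $m_k := \EE_n[(p-q)^k]/v_n^{k/2}$ then satisfy $m_0 = 1$, $m_1 = 0$ and
\[
m_{k+1} = k \cdot \frac{n+3}{n+2+k}\,\big(m_{k-1} + \theta_n m_k\big), \qquad \text{where } \theta_n := \frac{1-2q_n}{(n+3)\sqrt{v_n}}.
\]

By~\eqref{eq:v}, $|\theta_n| \le \sqrt2$. By induction on $k$, each $|m_k|$ is therefore bounded by a constant depending only on $k$. Applying Jensen's inequality with an even $k \ge \ell$ gives the first claim.

Almost surely $q_n \to p \in (0,1)$, and then $\theta_n \to 0$. By induction again, the $m_k$ converge to the solution of $m_{k+1} = k\,m_{k-1}$ with $m_0 = 1$ and $m_1 = 0$. These are the standard normal moments, so the method of moments gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Fix $n$ and let $A := \{\tau = n,\ \Delta_n > c\} \in \FF_n$. Flipping exactly once more on $A$ changes the payoff by $\EE[\one_A(\Delta_n - c)]$, so optimality forces $\Pr[A] = 0$. Hence $\Delta_\tau \le c$ almost surely.

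In Lemma~\ref{lem:oneflip} we have $\xi \ge q^- \ge \frac23 q$ and $1 - \xi \ge 1 - q^+ \ge \frac23(1-q)$. So~\eqref{eq:curv} gives $R''(\xi) \ge \frac{4a}{9}\,q(1-q)$, and thus $\Delta_n \ge \frac{2a}{9}\,v_n^2$ in every state.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continue}]
For $n \ge 1$, let $\rho = \rho_n$ be the first time $k \ge n$ at which $|q_k - q_n| > n^{-1/4}$, with $\rho = \infty$ if there is none. Define $G_n := D_n + B_n$, where
\[
D_n := \sup\big\{\Delta(k,y) : (k,y) \text{ is a state},\ k \ge n,\ |y - q_n| \le n^{-1/4}\big\},
\qquad
B_n := \EE_n\big[R(p)\one_{\rho < \infty}\big].
\]

\emph{Part (a).} Fix $n$ and work on the event $\{\tau > n\} \in \FF_n$. Almost surely on this event,
\begin{equation}\label{eq:continue}
c\,\EE_n[\tau - n] \le \EE_n[R(q_\tau)] - R(q_n),
\end{equation}
since otherwise the expert would gain by stopping at time $n$ wherever~\eqref{eq:continue} fails. Let $\sigma := \min(\tau,\rho)$. Because $R \ge 0$,
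\[
R(q_\tau) \le R(q_\sigma) + R(q_\tau)\one_{\rho < \tau}.
\]
We bound the two terms in turn. For $n \le k < \sigma$ we have $\Delta_k \le D_n$, so for every $m > n$, telescoping gives
\[
\EE_n\big[R(q_{\min(\sigma,m)})\big] - R(q_n) = \EE_n\left[\sum_{k=n}^{m-1} \one_{k < \sigma}\,\Delta_k\right] \le D_n\,\EE_n[\tau - n].
\]
By Fatou's lemma, the same bound holds for $\EE_n[R(q_\sigma)] - R(q_n)$. For the second term, Jensen's inequality gives $R(q_k) \le \EE_k[R(p)]$, and $\{\rho < \tau = k\} \in \FF_k$. Summing over $k$,
\[
\EE_n\big[R(q_\tau)\one_{\rho < \tau}\big] \le \EE_n\big[R(p)\one_{\rho < \tau}\big] \le B_n.
\]
So~\eqref{eq:continue} implies $c\,\EE_n[\tau-n] \le D_n\,\EE_n[\tau-n] + B_n$. Dividing by $\EE_n[\tau - n] \in [1,\infty)$ gives $c \le G_n$.

\emph{Part (b).} By Lemma~\ref{lem:oneflip}, $n^2 D_n$ is at most the supremum of $\frac12\, y(1-y)R''(\xi)$ over $y,\xi \in (0,1)$ within $2n^{-1/4}$ of $q_n$. Since $q_n \to p$ and $R''$ is continuous at $p$, we get $\limsup n^2 D_n \le V$ almost surely.

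It remains to show that $n^2 B_n \to 0$. By Cauchy--Schwarz, $B_n^2 \le \Pr_n[\rho < \infty]\cdot \EE_n[R(p)^2]$. Apply Doob's inequality, conditionally on $\FF_n$ and with $r = 20$, to the martingale $q_k - q_n = \EE_k[p - q_n]$, $k \ge n$. Together with Lemma~\ref{lem:moments} and~\eqref{eq:v}, this gives
\[
\Pr\nolimits_n[\rho < \infty] \le n^{5}\,\EE_n|p - q_n|^{20} \le C_{20}\,n^{-5}.
\]
By Lemma~\ref{lem:growth}, $\EE_n[R(p)^2] \le 2K^2\,\EE_n[p^{-4} + (1-p)^{-4}]$. Once $H_n \ge 4$, the Beta integral gives
\[
\EE_n[p^{-4}] = \prod_{i=1}^{4} \frac{n+2-i}{H_n+1-i},
\]
which converges to $p^{-4}$ almost surely. Symmetrically, $\EE_n[(1-p)^{-4}] \to (1-p)^{-4}$. Hence almost surely $\limsup \EE_n[R(p)^2] < \infty$, and so $B_n = O(n^{-5/2})$.
\end{proof}

\end{document}
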